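\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Scalar field equations without uniqueness at infinity]{Positive solutions to scalar field equations without uniqueness at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
\[-\Delta u+a(x)u=f(x,u),\qquad u\in H^1(\R^N),\quad N\ge2,\]
where $a$ and $f$ converge exponentially fast as $|x|\to\infty$. Existence theorems of Bahri--Li type assume that the limit problem has only one positive solution. We show that this hypothesis cannot be dropped: in every dimension there is a smooth, superlinear and subcritical equation which satisfies all the other assumptions and has no positive solution. We then remove the hypothesis for an autonomous nonlinearity and a repulsive potential, in $\R^N$ or in an arbitrary exterior domain. This covers all sums of subcritical powers with positive coefficients.
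\end{abstract}
\maketitle

\section{Introduction and main results}

We are concerned with the equation
\begin{equation}\label{P}
-\Delta u+a(x)u=f(x,u),\qquad u\in H^1(\R^N),
\end{equation}
where $N\ge2$, $f$ is superlinear and subcritical, and $a(x)\to1$, $f(x,u)\to f_\infty(u)$ as $|x|\to\infty$. Compactness is lost through translates of solutions of the limit problem
\begin{equation}\label{Pinf}
-\Delta u+u=f_\infty(u),\qquad u\in H^1(\R^N).
\end{equation}
Let $c_\infty$ be the ground-state energy of \eqref{Pinf}.

In general \eqref{P} has no ground state. For pure powers, Bahri and Li \cite{BLi} and Bahri and Lions \cite{BLions} nevertheless found a positive solution. The second paper also treats arbitrary exterior domains, after the work of Benci and Cerami \cite{BC} on small holes. \'Ev\'equoz and Weth \cite{EW} carried the method of \cite{BLi} over to general nonlinearities and to every invertible operator $-\Delta+a$. Apart from growth and monotonicity conditions, their theorem requires that
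\begin{equation}\label{rate}
a(x)\le1+Ce^{-\alpha|x|},\qquad F(x,u)\ge F_\infty(u)-Ce^{-\alpha|x|}(u^2+u^p)\quad(u>0)
\end{equation}
for some $\alpha>2$, where $F$ and $F_\infty$ are the primitives, and that
\begin{itemize}
\item[(U)] the positive solution of \eqref{Pinf} is unique up to translations.
\end{itemize}
It yields a solution with energy below $2c_\infty$. This solution can be taken positive if $-\Delta+a$ is positive and $f$ is odd.

Condition (U) excludes critical values of the limit problem in $(c_\infty,2c_\infty)$, and it is used in the same way in later work such as \cite{CM,MP}. For pure powers it is Kwong's theorem \cite{Kw}, and small critical perturbations of a power are treated in \cite{LM}. However, D\'avila, del Pino and Guerra \cite{DPG} showed that (U) already fails for certain sums of two subcritical powers in $\R^3$. One would like to know whether (U) is only needed for the method. The usual obstruction to existence, monotonicity of the coefficients in a fixed direction, is incompatible with their convergence at infinity, and we know of no earlier equation of this class in dimension $N\ge2$ without a positive solution.

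We work with the following condition on a function $f=f(u)$. Here $2^*=\frac{2N}{N-2}$, and fractions with denominator $N-2$ are infinite for $N=2$.
\begin{itemize}
\item[(F)] $f\in C^1(\R)$ is odd, and there are $2<q\le p<2^*$ and $C_0>0$ such that
\[0<(q-1)f(u)\le uf'(u)\le C_0f(u)\quad(u>0),\qquad f(u)\le C_0u^{p-1}\quad(u\ge1).\]
\end{itemize}
It implies the Ambrosetti--Rabinowitz condition and the conditions (F1)--(F5) and (F2$'$) of \cite{EW}. Our first result shows that existence can fail without (U).

\begin{thm}\label{thm:non}
Let $N\ge2$, $2<p<\frac{2N-2}{N-2}$ and $\alpha>0$. There are $f\in C^\infty(\R^N\times\R)$ and $f_\infty\in C^\infty(\R)$ with the following properties.
\begin{itemize}
\item[(i)] $f_\infty$ and $f(x,\cdot)$ satisfy (F), with constants independent of $x$.
\item[(ii)] $|f(x,u)-f_\infty(u)|\le e^{-\alpha|x|}$, and $f(x,u)=f_\infty(u)$ unless $|u|$ lies in a fixed compact subset of $(0,\infty)$.
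\item[(iii)] Up to translations, \eqref{Pinf} has exactly three positive solutions. They are nondegenerate and have different energies.
\item[(iv)] The equation $-\Delta u+u=f(x,u)$ has no positive solution in $H^1(\R^N)$.
\end{itemize}
\end{thm}

For $\alpha>2$ this equation satisfies every hypothesis of \cite[Theorem 1.1]{EW} except (U). By (iii), one cannot replace (U) by uniqueness and nondegeneracy of the ground state. Every nontrivial solution changes sign and has energy at least $2c_\infty$, because a Nehari level below $c_\infty$ would be attained \cite[Proposition 2.5]{EW}, by a solution of one sign. If $f$ is replaced by $0$ for $u<0$, the only solution is $u=0$.

The perturbation in Theorem \ref{thm:non} acts on the nonlinear term. For repulsive perturbations of the linear part, the situation is the opposite.

\begin{thm}\label{thm:ex}
Let $N\ge2$ and let $\Omega\subset\R^N$ be a domain with bounded, possibly empty, complement. Suppose that $f$ satisfies (F) and that $a$ is measurable with
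\[1\le a(x)\le1+Ce^{-\alpha|x|}\qquad\text{for some }C>0,\ \alpha>2.\]
Then the problem
\begin{equation}\label{POm}
-\Delta u+a(x)u=f(u),\qquad u\in H^1_0(\Omega),
\end{equation}
has a positive solution with energy below $2c_\infty$.
\end{thm}

Nothing is assumed about the solution set of the limit problem, or about the size and regularity of $\R^N\setminus\Omega$. In particular, the exterior domain theorem of \cite{BLions} holds for every $f(u)=\sum_i c_i|u|^{p_i-2}u$ with $c_i>0$ and $2<p_i<2^*$, including the examples of \cite{DPG}.

Both theorems concern positive solutions. We do not exclude sign-changing solutions in Theorem \ref{thm:non}, Theorem \ref{thm:ex} does not cover indefinite linear parts, and we do not decide whether any rate of convergence is needed when (U) holds.

The proof of Theorem \ref{thm:non} starts from a nonlinearity whose positive solution is unique but degenerate. Near this solution, the Lyapunov--Schmidt method (see \cite{AM}) reduces a perturbed equation to a function of a position $y\in\R^N$ and a shape parameter $s$. A function of $y$ alone which converges at infinity always has a critical point. We exhibit a function of $(y,s)$ which converges to a double well in $s$ and has none, and we realize it approximately as a reduced energy. A quantitative form of the moving plane method \cite{GNN} shows that the reduction captures all positive solutions, whatever their energy.

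For Theorem \ref{thm:ex} we use the two-bump test functions of \cite{BLi,EW}, but no energy gap. We solve the equation up to a multiplier with a sign, as in critical point theory on manifolds with boundary \cite{Ma}. The multiplier represents a force holding the solution back from infinity. A translation identity then shows that far from the origin it would need the opposite sign. Identities of this kind were used in \cite{CDS} to prevent the escape of bumps for attractive potentials.

Section \ref{sec:prel} collects facts on autonomous equations. Theorems \ref{thm:non} and \ref{thm:ex} are proved in Sections \ref{sec:non} and \ref{sec:ex}, which are independent of each other. The degenerate ground state is constructed in the appendix.

\section{Preliminaries}\label{sec:prel}

We write $(u,v)$ and $\|u\|$ for the standard scalar product and norm of $H^1(\R^N)$, and $\jb{x}=\sqrt{1+|x|^2}$. The letters $c,C$ denote positive constants which may change from line to line. Let $G_m$ be the decaying fundamental solution of $-\Delta+m^2$, and $G=G_1$. For $r\ge1$, both $G_m(r)$ and $-G_m'(r)$ are comparable to $r^{-(N-1)/2}e^{-mr}$.

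Let $f$ satisfy (F) and put $e(u)=\frac12f(u)u-F(u)$. For $u\ge0$ and $t\ge1$,
\begin{equation}\label{hom}
\begin{gathered}
t^{q-1}f(u)\le f(tu)\le t^{C_0}f(u),\qquad f(u)\le C(u^{q-1}+u^{p-1}),\\
c\,f(u)u\le e(u)\le f(u)u,\qquad 0\le ue'(u)\le Ce(u).
\end{gathered}
\end{equation}
Let $J_\infty(u)=\frac12\|u\|^2-\int F(u)$ and $\mM_\infty=\{u\ne0:J_\infty'(u)u=0\}$. Then $J_\infty(u)=\int e(u)$ on $\mM_\infty$, and $c_\infty=\inf_{\mM_\infty}J_\infty>0$. For $v\neq0$ there is exactly one $t_\infty(v)>0$ with $t_\infty(v)v\in\mM_\infty$. It is the unique maximum point of $t\mapsto J_\infty(tv)$ and is a $C^1$ function of $v$.

We use the following classical facts on $-\Delta u+u=f(u)$. The level $c_\infty$ is attained by a positive solution \cite{SW}. After a translation, every positive solution is radial, with $u'<0$ for $r>0$ and $u''(0)<0$, and it satisfies
\begin{equation}\label{decay}
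c\le u(x)\jb{x}^{\frac{N-1}2}e^{|x|}\le C,\qquad|\nabla u|\le Cu;
\end{equation}
see \cite{GNN}. By separation of variables, the kernel of $-\Delta+1-f'(u)$ in $H^1(\R^N)$ is spanned by the $\partial_ju$ and at most one radial function, which does not vanish at $0$. We call $u$ nondegenerate if there is no such radial function.

\begin{prop}\label{prop:deg}
Let $N\ge2$ and $2<p<\frac{2N-2}{N-2}$. There is $f_*\in C^\infty(\R)$ satisfying (F), with $\lim_{u\to\infty}f_*(u)/u^{p-1}\in(0,\infty)$, such that $-\Delta u+u=f_*(u)$ has exactly one positive radial solution $w\in H^1(\R^N)$, and $w$ is degenerate.
\end{prop}

This is proved in the appendix. The next lemma is needed in Section \ref{sec:ex}.

\begin{lem}\label{lem:mass}
Let $f$ satisfy (F) and let $0<\eta\le1$.
\begin{itemize}
\item[(i)] If $v\ne0$ and $\|v\|^2\le(1+\eta)\int f(v)v$, then $\int e(v)\ge(1-C\eta)c_\infty$.
\item[(ii)] There is $R=R(\eta)$ such that every $u\in\mM_\infty$ satisfies $\int_{B_R(z)}e(u)\ge(1-C\eta)c_\infty$ for some $z\in\R^N$.
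\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{hom}, $t=t_\infty(v)$ satisfies $t^{q-2}\le1+\eta$. Hence $c_\infty\le\int e(tv)\le(1+\eta)^C\int e(v)$.

(ii) Let $v_z=u\min\{1,(R-|\cdot-z|)_+\}$. Fubini's theorem gives
\[\int\|v_z\|^2\,dz\le(1+C/R)|B_R|\,\|u\|^2,\qquad\iint f(v_z)v_z\,dx\,dz\ge|B_{R-1}|\,\|u\|^2.\]
For large $R$, some $v_z$ therefore satisfies the hypothesis of (i). Since $e(v_z)\le e(u)$ and $v_z$ vanishes outside $B_R(z)$, the claim follows.
\end{proof}

\section{The nonexistence of positive solutions}\label{sec:non}

Fix $f_*$ and $w$ as in Proposition \ref{prop:deg}, and let $Z$ be the radial element of the kernel with $Z(0)=1$. Put $I=[\frac12w(0),2w(0)]$ and $X=H^1(\R^N)\cap C_0(\R^N)$. By a \emph{perturbation} we mean a finite sum
\[H(x,u)=\sum_iV_i(x)H_i(u),\]
where the $V_i$ are bounded and continuous, and the \emph{profiles} $H_i$ are smooth, even and zero for $|u|\notin I$. We write $h=\partial_uH$ and $H_y(x,u)=H(x+y,u)$, and we set
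\[|H|_0=\sup\,(|h|+|\partial_uh|),\qquad|H|_1=|H|_0+\sup e^{8|x|}|\nabla_xh|,\]
the latter for smooth $V_i$. The functional $J_H(u)=\frac12\|u\|^2-\int F_*(u)+\int H(x,u)$ corresponds to
\begin{equation}\label{PH}
-\Delta u+u=f_*(u)-h(x,u),\qquad u\in H^1(\R^N).
\end{equation}
If $|H|_0$ is small, the right-hand side satisfies (F) uniformly in $x$. Finally, fix $0<d<\frac14w(0)$ such that $f_*'\le\frac14$ on $[0,2d]$.

\subsection{A priori estimates}

\begin{prop}\label{prop:apriori}
For every $r>0$ there is $\eps>0$ such that, if $|H|_1\le\eps$, every positive solution of \eqref{PH} has a translate within distance $r$ of $w$ in $X$.
\end{prop}

\begin{proof}
Positive solutions are smooth and tend to zero at infinity. By the blow-up argument of \cite{GS} they are bounded in $L^\infty$, and hence in $C^2$, uniformly for $\eps\le1$. The sets $S=\{u\ge d\}$ and $S'=\{u\ge2d\}$ are compact and nonempty. Outside $S'$ we have $-\Delta u+\frac34u\le0$. Comparison on balls with translates of $\sum_j\cosh(x_j/2)$ gives
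\begin{equation}\label{dist}
u(x)\le Ce^{-c\operatorname{dist}(x,S')}.
\end{equation}
In particular $S$ lies within a fixed distance $R_0$ of $S'$. We shall bound the diameter of $S'$. For a unit vector $\theta$ let $\lambda_\theta=\max_{x\in S}x\cdot\theta$.

\textbf{Step 1}: There is $D>0$ such that, for small $\eps$, we cannot have $\partial_\theta u\le0$ in all of $\{x\cdot\theta\ge\lambda_\theta-D\}$.

Otherwise let $D\to\infty$ and $\eps\to0$. After translations and rotations we obtain a bounded positive solution of $-\Delta v+v=f_*(v)$ in $\R^N$ with $v(0)=d$, $v\le d$ for $x_1\ge0$, and $\partial_1v\le0$. If $\partial_1v\equiv0$, then $v$ has its maximum $d$ at $0$, which contradicts $f_*(d)<d$. So $-\partial_1v$ is a positive solution of the linearized equation, and $-\Delta+1-f_*'(v)\ge0$. For $\chi=e^{-\gamma|x|}$ this gives
\[(q-1)\int f_*(v)v\chi^2\le\int f_*'(v)v^2\chi^2\le\|v\chi\|^2=\int f_*(v)v\chi^2+\gamma^2\int v^2\chi^2.\]
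Hence $\|v\chi\|^2\le C\gamma^2\int v^2\chi^2$, which is false for small $\gamma>0$.

\textbf{Step 2}: Let $R=\max_{x\in S}|x|$. There is a constant $c_0>0$ with the following property. If $|\nabla_xh|\le\eta:=c_0e^{-8R}$ within distance $2D$ of $S\cap\{x\cdot\theta\ge\lambda_\theta-D\}$, then
\begin{equation}\label{slab}
S'\subset\{\lambda_\theta-2D-1\le x\cdot\theta\le\lambda_\theta\}.
\end{equation}

Let $\theta=e_1$, and suppose that $z\in S'$ has $z_1<\lambda_\theta-2D-1$. For $\lambda\ge\lambda_\theta-D$, let $x^\lambda$ be the reflection of $x$ in $\{x_1=\lambda\}$, and put $W_\lambda(x)=u(x^\lambda)-u(x)$ on $T_\lambda=\{x_1>\lambda\}$. Consider the property
\begin{equation}\label{Pl}
W_\lambda\ge\eta\,(x_1-\lambda)\quad\text{on }S\cap T_\lambda,
\end{equation}
which is vacuous for $\lambda\ge\lambda_\theta$. It implies $W_\lambda\ge0$ in $T_\lambda$. Indeed, at a negative minimum we would have $u(x^\lambda)<u(x)<d$, and so $\Delta W_\lambda\le\frac34W_\lambda<0$.

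Assume \eqref{Pl} for some $\lambda\in[\lambda_\theta-D,\lambda_\theta]$. In $T_\lambda$, the term $h(x^\lambda,u(x))-h(x,u(x))$ vanishes outside $S$. On $S\cap T_\lambda$ its modulus is at most $2\eta(x_1-\lambda)\le2W_\lambda$. Since $f_*'\ge0$ and $|\partial_uh|\le1$, we obtain
\[-\Delta W_\lambda+4W_\lambda\ge0\quad\text{in }T_\lambda.\]
Moreover $z^\lambda_1>\lambda_\theta+1$, so $W_\lambda\ge d/2$ on a ball of fixed radius about $z^\lambda$. Outside this ball, comparison yields $W_\lambda\ge c\,[G_2(\cdot-z^\lambda)-G_2(\cdot-z)]$. Now $-G_2'(r)\ge ce^{-3r}$, and $\lambda-z_1\ge1$ implies $|x-z|-|x-z^\lambda|\ge2(x_1-\lambda)/|x-z|$. Therefore
\[W_\lambda(x)\ge2c_0e^{-4|x-z|}(x_1-\lambda)\quad\text{in }T_\lambda\]
with a uniform constant, which defines $c_0$.

As $|x-z|\le2R$ on $S$, the quotient $W_\lambda(x)/(x_1-\lambda)$ is at least $2\eta$ on the compact set $S\cap\overline{T_\lambda}$. This quotient extends continuously to all $(x,\lambda)$, so \eqref{Pl} also holds for slightly smaller $\lambda$. Since \eqref{Pl} is preserved under decreasing limits of $\lambda$, it holds for all $\lambda\ge\lambda_\theta-D$. Then $\partial_1u\le0$ for $x_1\ge\lambda_\theta-D$, contrary to Step 1.

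\textbf{Step 3}: First choose $\theta$ with $R\theta\in S$, so that $\lambda_\theta=R$. The points in the hypothesis of Step 2 satisfy $|x|\ge R-3D$. Thus \eqref{slab} holds if $\eps e^{24D}\le c_0$, and then $S\subset\{|x|\ge R-2D-1-R_0\}$. After decreasing $\eps$ by another fixed factor, Step 2 applies to every $\theta$. Hence $\operatorname{diam}S'\le2D+1$.

Now let $\eps\to0$, and translate the solutions so that $0\in S'$. By \eqref{dist} and elliptic estimates, a subsequence converges in $X$ to a positive solution of $-\Delta v+v=f_*(v)$. This is a translate of $w$.
\end{proof}

\subsection{The reduced energy}

Let $\mathcal K=\operatorname{span}\{Z,\partial_1w,\dots,\partial_Nw\}$, and let $X^\perp$ consist of the elements of $X$ which are orthogonal to $\mathcal K$ in $H^1$. The gradient
\[\nabla J_H(u)=u-G*(f_*(u)-h(\cdot,u))\]
maps $X$ to $X$. For $H=0$, its derivative at $w$ is a symmetric compact perturbation of the identity with kernel $\mathcal K$, so it is invertible on $X^\perp$. By the contraction principle there are small $s_0,r_0,\eps_0>0$ such that, for $|s|\le s_0$ and $|H|_0\le\eps_0$, exactly one $v\in X^\perp$ with $\|v\|_X\le r_0$ satisfies $\nabla J_H(w+sZ+v)\in\mathcal K$. We put
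\[U(H,s)=w+sZ+v,\qquad\mE(H,s)=J_H(U(H,s)).\]
We may assume that $|U-w|<d$. Then only the restrictions of the $V_i$ to a fixed closed ball $B$ matter. For any fixed finite family of profiles, $U$ and $\mE$ are $C^\infty$ functions of $s$ and of the coefficients $V_i\in C(B)$. Since the derivatives of $v$ lie in $X^\perp$,
\begin{equation}\label{env}
\partial_s\mE=(\nabla J_H(U),Z),\qquad\partial_H\mE(H,s)\tilde H=\int\tilde H(x,U(H,s))\,dx.
\end{equation}

\begin{lem}\label{lem:red}
\begin{itemize}
\item[(i)] If $H$ does not depend on $x$ and $\partial_s\mE(H,s)=0$, then $U(H,s)$ is a positive radial solution of \eqref{PH}. It is nondegenerate if $\partial_s^2\mE(H,s)\ne0$.
\item[(ii)] For $0<s_1\le s_0$ there is $\eps(s_1)>0$ with the following property. If $|H|_1\le\eps(s_1)$ and $u$ is a positive solution of \eqref{PH}, then $u(\cdot+y)=U(H_y,s)$, where $|s|<s_1$ and $(y,s)$ is a critical point of
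\[\Phi(y,s)=\mE(H_y,s).\]
\end{itemize}
\end{lem}

\begin{proof}
(i) By uniqueness $U$ is radial. So $\nabla J_H(U)$ is a multiple of $Z$, and it vanishes by \eqref{env}. Since $U>-d$, the maximum principle gives $U>0$. A radial element of the kernel at $U$ must be a multiple of $\partial_sU$, and $\partial_sU$ lies in the kernel only if $\partial_s^2\mE=0$.

(ii) Choose $y$ to minimize $\|u(\cdot+y)-w\|$. Then $u(\cdot+y)-w$ is orthogonal to the $\partial_jw$, and it is small in $X$ by Proposition \ref{prop:apriori}. Thus $u(\cdot+y)=U(H_y,s)$ with $|s|<s_1$. By \eqref{env}, $\partial_s\Phi=0$ and $\nabla_y\Phi=\int\nabla_xH(x,u)\,dx$. Multiplying \eqref{PH} by $\nabla u$ and integrating shows that this integral is zero.
\end{proof}

We may assume $\alpha\ge8$. Let
\[K(y)=\prod_{j=1}^N\frac1{\cosh(\alpha y_j)}\le2^Ne^{-\alpha|y|}.\]
Let $\mB$ be the algebra of smooth functions $m$ on $\R^N$ with a limit $m(\infty)$ such that $m-m(\infty)$ and all its derivatives are $O(K)$. We put $\|m\|_*=\sup\,(|m|+|\nabla m|/K)$.

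Suppose that $H_*$ is a small perturbation, independent of $x$, with $\partial_s\mE(H_*,0)=0$. Write $W_s=U(H_*,s)$ and
\[(\Lambda_kH)(y)=\frac1{k!}\,\partial_s^k\Big|_{s=0}\int H(x+y,W_s(x))\,dx,\qquad0\le k\le4.\]
The next lemma prescribes one of these Taylor coefficients approximately, while the others vanish exactly.

\begin{lem}\label{lem:jets}
Let $m\in\mB$, $0\le j\le4$ and $\eta>0$. There is a perturbation $H$ with coefficients in $\mB$ such that $\|\Lambda_jH-m\|_*\le\eta$ and $\Lambda_kH=0$ for $k\ne j$. If $m$ is constant, we can take $H$ independent of $x$ with $\Lambda_jH=m$.
\end{lem}

\begin{proof}
Since $W_0$ is a positive radial solution, it is strictly decreasing in $|x|$, and $W_0(x)=W_0(0)-b|x|^2+o(|x|^2)$ with $b>0$. Moreover $\dot W=\partial_sW_s|_{s=0}$ is close to $Z$, so $\dot W(0)\ne0$.

The distribution $\chi\mapsto\int_{\R^N}\chi(-b|\xi|^2)\,d\xi$ on $(-1,1)$ is nonzero and vanishes on $(0,1)$. It therefore solves no nontrivial homogeneous linear differential equation with constant coefficients. So we can choose $\chi_0,\dots,\chi_4\in C_c^\infty(-1,1)$ with
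\[\int\chi_i^{(k)}(-b|\xi|^2)\,d\xi=\delta_{ik},\qquad 0\le i,k\le4.\]
For small $\rho>0$ put
\[H_i(u)=\chi_i\Big(\frac{|u|-W_0(0)}{\rho^2}\Big),\qquad T_{ki}=\frac1{k!}\,\partial_s^k\Big|_{s=0}H_i(W_s).\]
For $H=\sum V_iH_i$ we have $\Lambda_kH=\sum_iT_{ki}*V_i$. The $T_{ki}$ are supported in $B_{C\rho}(0)$. By the chain rule,
\[\rho^{2k}T_{ki}(\rho\xi)\to\frac{\dot W(0)^k}{k!}\,\chi_i^{(k)}(-b|\xi|^2)\]
uniformly as $\rho\to0$.

Let $\mathcal D$ be the determinant and $(A_{ij})$ the adjugate of the matrix $(T_{ki})$, formed in the commutative convolution algebra $L^1(\R^N)$. The functions $\rho^{2k-N}T_{ki}$ are bounded in $L^1$, and their integrals converge to an invertible matrix. Hence $\int\mathcal D\ne0$, and $\mathcal D_0=\mathcal D/\int\mathcal D$ is bounded in $L^1$ and supported in $B_{C\rho}(0)$. With $V_i=A_{ij}*m/\int\mathcal D\in\mB$ we obtain $\Lambda_kH=\delta_{kj}\,\mathcal D_0*m$. Finally $\|\mathcal D_0*m-m\|_*=O(\rho)$, and $\mathcal D_0*m=m$ for constant $m$.
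\end{proof}

\begin{lem}\label{lem:cusp}
There are $0<s_1\le s_0$ and arbitrarily small perturbations $H_*$, independent of $x$, such that $\phi=\mE(H_*,\cdot)$ satisfies
\[\phi(s)=\phi(0)+c_4s^4+O(s^5),\quad c_4\ne0,\qquad|\phi'(s)|\ge c|s|^3\quad\text{for }|s|\le s_1.\]
Here $c$ and $c_4$ may depend on $H_*$.
\end{lem}

\begin{proof}
Let $\phi_0=\mE(0,\cdot)$. By \eqref{env}, $\phi_0'(0)=\phi_0''(0)=0$. By Lemma \ref{lem:red}(i) and the uniqueness of $w$, $\phi_0'(s)\ne0$ for $s\ne0$. We apply Lemma \ref{lem:jets} with base perturbation $0$.

Suppose that $\pm\phi_0'\ge0$, and choose $H=H(u)$ with $\Lambda_1H=\pm1$. Then
\[\partial_s\mE(\eta H,s)=\phi_0'(s)\pm\eta\,(1+O(|s|+\eta))\]
has no zero in a fixed neighborhood of $0$ for small $\eta>0$. This contradicts Lemma \ref{lem:red}(ii), since an autonomous equation satisfying (F) has a positive solution. Hence $\varsigma s\phi_0'(s)\ge0$ for a sign $\varsigma$, and in particular $\phi_0'''(0)=0$.

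By Lemma \ref{lem:jets} and the inverse function theorem, there is a smooth curve $\eta\mapsto H^\eta(u)$ in a finite-dimensional space, with $H^0=0$, such that the Taylor coefficients of $\mE(H^\eta,\cdot)-\phi_0$ of orders $1,2,3,4$ are $0,0,0,\varsigma\eta$. Then
\[\partial_s\mE(H^\eta,s)=\phi_0'(s)+\varsigma\eta\,(4s^3+O(s^4))\]
uniformly in $\eta$. Fix $s_1$ small and take $H_*=H^\eta$ with any small $\eta>0$.
\end{proof}

\subsection{A quartic without critical points}

\begin{lem}\label{lem:model}
There are $m_0,m_1,m_2\in\mB$ and $\eta_0>0$ with the following property. If $\tilde m_j\in\mB$ and $\|\tilde m_j-m_j\|_*\le\eta_0$, then $P(y,\tau)=\tau^4+\sum_{j=0}^2\tilde m_j(y)\tau^j$ satisfies
\begin{equation}\label{nocrit}
\inf_{\R^N\times\R}\big(|\partial_\tau P|+|\nabla_yP|/K\big)>0,
\end{equation}
and $P(\infty,\cdot)$ has three nondegenerate critical points with different values.
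\end{lem}

\begin{proof}
After scaling $y$, we may take $\alpha=1$ in this proof. Put
\[\varphi(\tau)=\tau^4-12\tau^3+40\tau^2,\qquad A_+(\tau)=9(\tau-5)^2,\qquad A_-(\tau)=\tau^2(21-4\tau),\]
and $\varphi_\pm=\varphi\pm A_\pm$. Then
\[\varphi'=4\tau(\tau-4)(\tau-5),\quad\varphi_+'=(\tau-5)(4(\tau-2)^2+2),\quad\varphi_-'=\tau(4(\tau-3)^2+2).\]
The critical values of $\varphi$ are $0$, $128$ and $125$. Let $\tau_+=5$ and $\tau_-=0$. In a neighborhood of $[0,5]$, the function $A_\pm$ is positive except for a double zero at $\tau_\pm$.

For $\ell>0$ let $K_\pm(y)=K(y\mp\ell e_1)$, $t_\pm=\tanh(y_1\mp\ell)$, and
\[Q(y,\tau)=\varphi(\tau)+A_+(\tau)K_+(y)-A_-(\tau)K_-(y).\]
Then
\begin{align}
\partial_\tau Q&=(1-K_+-K_-)\varphi'+K_+\varphi_+'+K_-\varphi_-',\label{Q1}\\
-\partial_1Q&=A_+K_+t_+-A_-K_-t_-,\label{Q2}\\
-\partial_jQ&=(A_+K_+-A_-K_-)\tanh y_j\qquad(j\ge2).\label{Q3}
\end{align}

\textbf{Step 1}: For large $\ell$, $Q$ has no critical point.

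We have $t_+\ne t_-$, and $A_+$, $A_-$ have no common zero. So \eqref{Q2} and \eqref{Q3} force $y_j=0$ for $j\ge2$ at a critical point, and then $K_\pm^2+t_\pm^2=1$.

Consider critical points along a sequence $\ell\to\infty$, with $y_1\ge0$. Then $K_-\to0$, $t_-\to1$, and $\tau$ is bounded. Pass to limits $\tau\to\bar\tau$ and $K_+\to\bar K$. By \eqref{Q1},
\[(1-\bar K)\varphi'(\bar\tau)+\bar K\varphi_+'(\bar\tau)=0,\]
so $\bar\tau\in[0,5]$. Suppose that $\bar\tau=\tau_+$. Both $\varphi'$ and $\varphi_+'$ vanish there with positive derivative, so \eqref{Q1} gives $|\tau-\tau_+|\le CK_-$. Thus $A_+\le CK_-^2$, and \eqref{Q2} gives $A_-(\tau_+)=0$, which is false.

Hence $A_+(\bar\tau)>0$ and $\bar K<1$. Now \eqref{Q2} shows that $t_+\ge0$ and $K_+t_+\to0$. It follows that $y_1\ge\ell$, $\bar K=0$ and $t_+\to1$. But then $K_-/K_+\le2e^{-2\ell}$, and \eqref{Q2} gives the contradiction $A_+(\bar\tau)=0$. The case $y_1\le0$ is the same with the signs interchanged.

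\textbf{Step 2}: Fix $\ell$ as in Step 1 with $e^{2\ell}>9$. Then $Q$ satisfies \eqref{nocrit}.

Otherwise $\partial_\tau Q\to0$ and $\nabla_yQ/K\to0$ along a sequence with $|y|\to\infty$. Along a subsequence, $\tau$ tends to $0$, $4$ or $5$, where $(A_+,A_-)$ equals $(225,0)$, $(9,80)$ or $(0,25)$. The quotients $K_\pm/K$ lie in $[e^{-\ell},e^\ell]$. If $y_1\to\pm\infty$, then \eqref{Q2} yields $A_-=e^{\pm2\ell}A_+$ in the limit, which is false. If $y_1$ stays bounded, then $|y_j|\to\infty$ for some $j\ge2$, and \eqref{Q2}, \eqref{Q3} yield $A_+=A_-=0$ in the limit, which is false as well.

\textbf{Step 3}: The function $Q(y,\tau+3-K_-(y))$ has no cubic term in $\tau$, so it has the form $\tau^4+\sum_{j\le2}m_j(y)\tau^j$ with $m_j\in\mB$. It satisfies \eqref{nocrit} because $|\nabla K_-|\le CK$, and it equals $\varphi(\tau+3)$ at infinity. Both conclusions persist under small changes of the $m_j$ in $\|\cdot\|_*$, since $|\partial_\tau P|\ge1$ outside a fixed bounded interval of $\tau$.
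\end{proof}

\subsection{The proof of Theorem \ref{thm:non}}

Fix $s_1$ and a small $H_*$ as in Lemma \ref{lem:cusp}, with $|H_*|_1<\eps(s_1)$, and define $\Lambda_k$ with respect to $H_*$. For $j=1,2$, Lemma \ref{lem:jets} provides $H^{(j)}$ such that $\Lambda_kH^{(j)}=0$ for $k\ne j$, and $\tilde m_j=c_4^{-1}\Lambda_jH^{(j)}$ satisfies $\|\tilde m_j-m_j\|_*\le\eta_0$.

The second order effect of $H^{(2)}$ must also be compensated. It is given by
\[n(y)=\frac12\,\partial_\lambda^2\Big|_{\lambda=0}\mE(H_*+\lambda H^{(2)}_y,0).\]
This is a continuous quadratic form in the restrictions to $B$ of the coefficients of $H_y^{(2)}$, so $n\in\mB$. Choose $H^{(0)}$ such that $\Lambda_kH^{(0)}=0$ for $k\ne0$, and $\tilde m_0=c_4^{-1}(\Lambda_0H^{(0)}+n)$ satisfies $\|\tilde m_0-m_0\|_*\le\eta_0$. Let $P$ be the corresponding quartic. For small $\delta>0$ put
\[H=H_*+\delta^2H^{(2)}+\delta^3H^{(1)}+\delta^4H^{(0)},\qquad f=f_*-\partial_uH.\]
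Let $H_\infty$ and $f_\infty$ be the limits as $|x|\to\infty$. For small $\delta$, assertions (i) and (ii) hold, and $|H|_1,|H_\infty|_1\le\eps(s_1)$.

The profiles are now fixed. In $C(B)$, the coefficients of $H_y-H_*$ are $O(\delta^2)$, and their derivatives in $y$ are $O(\delta^2K(y))$. Taylor's formula for $\mE$ at $H_*$ and \eqref{env} give, uniformly in $y$ and $|s|\le s_1$,
\[\partial_s\Phi=\phi'(s)+c_4\big(2\delta^2\tilde m_2s+\delta^3\tilde m_1\big)+O(\delta^2s^4+\delta^4).\]
Since $|\phi'(s)|\ge c|s|^3$, every zero of $\partial_s\Phi$ has $s=\delta\tau$ with $|\tau|\le C$. In this range,
\[\partial_s\Phi(y,\delta\tau)=c_4\delta^3\,\partial_\tau P(y,\tau)+O(\delta^4).\]
Expanding $\partial_H\mE$ to first order in $H_y-H_*$, we find in the same range
\begin{align*}
\nabla_y\Phi(y,\delta\tau)&=\delta^4\,\nabla_y\Big(\sum_{j=0}^2\tau^j\Lambda_jH^{(j)}+n\Big)+O(\delta^5K)\\
&=c_4\delta^4\,\nabla_yP(y,\tau)+O(\delta^5K).
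\end{align*}
By \eqref{nocrit}, $\Phi$ has no critical point with $|s|<s_1$ when $\delta$ is small. Lemma \ref{lem:red}(ii) now gives (iv).

Likewise, the critical points of $\mE(H_\infty,\cdot)$ in $(-s_1,s_1)$ are $O(\delta)$, and
\[\delta^{-4}\big(\mE(H_\infty,\delta\tau)-\phi(0)\big)\to c_4P(\infty,\tau)\quad\text{in }C^2_{loc}(\R).\]
So there are exactly three of them, and they are nondegenerate with different values. Assertion (iii) follows from Lemma \ref{lem:red}. \qed

\section{Existence of a positive solution}\label{sec:ex}

We now assume the hypotheses of Theorem \ref{thm:ex}. Functions in $E=H^1_0(\Omega)$ are extended by zero. Let
\[J(u)=J_\infty(u)+\frac12\int(a-1)u^2,\qquad\mM=\{u\in E\setminus\{0\}:J'(u)u=0\}.\]
The functional $\Psi(v)=\max_{t>0}J(tv)$ is positive, $C^1$ and $0$-homogeneous on $E\setminus\{0\}$. For $u\in\mM$ we have $\Psi(u)=J(u)=\int e(u)$ and $\Psi'(u)=J'(u)$.

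For $v\in H^1(\R^N)\setminus\{0\}$ put $\bar v=t_\infty(v)v$. Let $\beta(v)$ be the minimum point of the strictly convex, coercive function $y\mapsto\int(\jb{x-y}-\jb x)\,e(\bar v)\,dx$. Thus $y=\beta(v)$ is determined by
\begin{equation}\label{bary}
\int\frac{x-y}{\jb{x-y}}\,e(\bar v)\,dx=0.
\end{equation}
The map $\beta$ is $C^1$, even and $0$-homogeneous. Like the barycenters in \cite{BW,CP}, it commutes with translations. We write $b(v)=\jb{\beta(v)}$.

\subsection{Energy and barycenter estimates}

The first lemma is the estimate of Bahri and Li; compare \cite[Lemma 3.3]{EW}. It does not use uniqueness.

\begin{lem}\label{lem:BL}
There is a continuous map $\gamma:\R^N\to E\setminus\{0\}$ such that $\sup\Psi\circ\gamma<2c_\infty$ and $\beta(\gamma(x))-x\to0$ as $|x|\to\infty$.
\end{lem}

\begin{proof}
Let $u_\infty$ be a positive radial ground state and $w_x=u_\infty(\cdot-x)$. Let $\chi$ be a smooth cutoff which vanishes near $\R^N\setminus\Omega$ and equals $1$ near infinity. For large $R$ put $y=Re_1$ and $B=B_{4R/3}(y/3)$. Define $\gamma(x)=\chi w_x$ for $x\notin B$, and
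\[\gamma((1-s)y+sz)=\chi\,((1-s)w_y+sw_z)\qquad(z\in\partial B,\ 0\le s\le1).\]
As $|x|\to\infty$, we have $\Psi(\chi w_x)\to c_\infty$ and $\beta(\chi w_x)-x\to0$. Since $|x|\ge R$ outside $B$, it remains to estimate $\Psi\circ\gamma$ on $\overline B$.

For $z\in\partial B$ we have $|z|\ge R$ and $\frac23R\le|y-z|\le2R$. By \eqref{decay}, the quantity $\omega=(w_y,w_z)=\int f(w_y)w_z$ is comparable to $|y-z|^{-(N-1)/2}e^{-|y-z|}$, and as $R\to\infty$
\[\int e^{-\alpha|x|}(w_y^2+w_z^2)\le CR^{1-N}e^{-2R}=o(\omega),\qquad\int(w_yw_z)^{q/2}=o(\omega).\]
The first of these estimates controls the effect of $\chi$ and of $a-1$. For bounded $u\ge v\ge0$, convexity and the bound $F(v)+f(v)u\le Cuv^{q-1}$ give
\[F(u+v)\ge F(u)+F(v)+f(u)v+f(v)u-C(uv)^{q/2},\]
an inequality which is symmetric in $u$ and $v$.

Fix $T$ with $J_\infty(Tu_\infty)<-2c_\infty$. For $t_1,t_2\in[0,T]$ we obtain, using \eqref{hom},
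\begin{align*}
J(\chi(t_1w_y+t_2w_z))\le{}&J_\infty(t_1u_\infty)+J_\infty(t_2u_\infty)\\
&+\big(t_1t_2-t_2\min\{t_1,1\}^{C_0}-t_1\min\{t_2,1\}^{C_0}+o(1)\big)\omega.
\end{align*}
In a fixed neighborhood of $(t_1,t_2)=(1,1)$ this is at most $2c_\infty-\omega/2$. Elsewhere it is at most $2c_\infty-c+O(\omega)$. It is negative if $\max\{t_1,t_2\}=T$, so the maximum along each ray is attained in $[0,T]^2$. The claim follows for large $R$.
\end{proof}

Fix $\bar c$ with $\sup\Psi\circ\gamma<\bar c<2c_\infty$, and let $\mM^{\bar c}=\{u\in\mM:J(u)\le\bar c\}$. This set is bounded and bounded away from $0$.

\begin{lem}\label{lem:bary}
There are $R_1,C>0$ such that, for $u\in\mM^{\bar c}$ and $y=\beta(u)$,
\begin{equation}\label{half}
\int_{B_{R_1}(y)}e(u)>\frac{\bar c}2,
\end{equation}
and
\[b'(u)\xi=\lambda\,(u,\xi)+\int k(x)f(u)\xi\qquad\text{with }|\lambda|,\ \|k\|_\infty\le C.\]
If $u$ is bounded, then $\int kf(u)\nabla u=-y/\jb y$.
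\end{lem}

\begin{proof}
We have $c\le t:=t_\infty(u)\le1$ and $e(\bar u)\le e(u)$. By Lemma \ref{lem:mass}(ii), some ball of fixed radius carries at least $\frac{\bar c}2+c$ of the measure $e(\bar u)\,dx$, whose total mass is at most $\bar c$. If this ball were far from $y$, its contribution to \eqref{bary} could not be balanced by the rest. This proves \eqref{half}, even with $\bar u$ in place of $u$.

Consequently the matrix $M=\int D^2\jb{\cdot}(x-y)\,e(\bar u)\,dx$ is uniformly positive definite. Differentiating \eqref{bary} and the equation for $t_\infty$ gives
\begin{gather*}
b'(u)\xi=\frac{M^{-1}y}{\jb y}\cdot\int\frac{x-y}{\jb{x-y}}\,e'(\bar u)\,\big(t\xi+(t_\infty'(u)\xi)\,u\big),\\
t_\infty'(u)\xi=\frac{2(u,\xi)-\int(f'(tu)u+t^{-1}f(tu))\,\xi}{t^{-3}\int(f'(\bar u)\bar u^2-f(\bar u)\bar u)}.
\end{gather*}
By (F), the denominator is bounded below. So $b'(u)$ has the stated form, with
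\[kf(u)=g(u)+\frac{M^{-1}y}{\jb y}\cdot\frac{x-y}{\jb{x-y}}\,t\,e'(tu),\]
where $g$ is a continuous function of $u$ alone and $|g|\le C|f|$. For bounded $u$ we have $\int g(u)\nabla u=0$ and $te'(tu)\nabla u=\nabla[e(\bar u)]$. An integration by parts gives the last assertion.
\end{proof}

For $u\in\mM^{\bar c}$, the functional $J'(u)-\mu b'(u)\in E'$ is therefore represented by
\begin{equation}\label{mult}
(1-\mu\lambda)(-\Delta u+u)+(a-1)u-(1+\mu k)f(u).
\end{equation}

\begin{lem}\label{lem:comp}
There is $\eps_1\in(0,1)$ with the following property. Let $u_n\in\mM^{\bar c}$, $0\le\mu_n\le\eps_1$ and $J'(u_n)-\mu_nb'(u_n)\to0$ in $E'$. Then $u_n(\cdot+z_n)\rightharpoonup0$ whenever $|z_n-\beta(u_n)|\to\infty$. If $\beta(u_n)$ is bounded, a subsequence of $(u_n)$ converges in $E$.
\end{lem}

\begin{proof}
Suppose that $u_n(\cdot+z_n)\rightharpoonup v\ne0$ along a subsequence. We may assume that $z_n=0$ or $|z_n|\to\infty$. Passing to the weak limit in \eqref{mult} and testing with $v$ gives $\|v\|^2\le(1+C\eps_1)\int f(v)v$. For small $\eps_1$, Lemma \ref{lem:mass}(i) yields $\int e(v)>\bar c/2$. Together with \eqref{half}, this contradicts $\int e(u_n)\le\bar c$.

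Now let $\beta(u_n)$ be bounded and $u_n\rightharpoonup u$. Then all translates of $u_n-u$ tend weakly to zero. By \cite[Lemma I.1]{Li}, $u_n\to u$ in $L^q\cap L^p$. Testing \eqref{mult} with $u_n-u$ gives convergence in $E$.
\end{proof}

\begin{prop}\label{prop:mult}
For every small $\eps>0$ there are $0\le\mu\le\eps$ and a nonnegative $u\in\mM^{\bar c}$ with $J'(u)=\mu b'(u)$ in $E'$.
\end{prop}

\begin{proof}
We work on the unit sphere of $E$ and normalize $\gamma$ accordingly. Let $\Psi_\eps=\Psi-\eps b$ and $O=\{\Psi<\bar c,\ \Psi_\eps>-2\}$. Suppose that, for some $\sigma>0$, the segment $\{\Psi'(v)-\mu b'(v):0\le\mu\le\eps\}$ has distance greater than $\sigma$ from $0$ for all $v\in O$.

The point of this segment nearest to $0$ gives a unit tangent vector on which $\Psi'(v)$ and $\Psi_\eps'(v)$ are both less than $-\sigma$. With a partition of unity and a cutoff, we obtain a bounded, locally Lipschitz vector field on $\{\Psi<\bar c\}$. Along its flow $\Psi$ and $\Psi_\eps$ are nonincreasing, and $\Psi_\eps$ decreases at rate at least $\sigma$ where $\Psi_\eps\ge-1$.

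After time $(\bar c+1)/\sigma$, the flow has moved the image of $\gamma$ into $\{\Psi_\eps\le-1\}$. This set is positively invariant, and $\beta\ne0$ on it because $b\ge1/\eps>1$ there. For large $\varrho$ it contains $\gamma(\partial B_\varrho(0))$ from the start. Hence the restriction of $\beta\circ\gamma$ to $\partial B_\varrho(0)$ is null-homotopic in $\R^N\setminus\{0\}$. But it has degree one by Lemma \ref{lem:BL}.

So no such $\sigma$ exists. Since $b$ is bounded on $O$, projecting onto $\mM$ and applying Lemma \ref{lem:comp} gives $u\in\mM^{\bar c}$ and $\mu\in[0,\eps]$ with $J'(u)=\mu b'(u)$. If $u$ changed sign, we could test \eqref{mult} with its positive and negative parts. By Lemma \ref{lem:mass}(i), each would contribute more than $\bar c/2$ to $\int e(u)\le\bar c$. By evenness we may therefore take $u\ge0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:ex}}

Take $u$ and $\mu$ from Proposition \ref{prop:mult} along a sequence $\eps\to0$, and let $y=\beta(u)$. If $y$ is bounded along a subsequence, Lemma \ref{lem:comp} gives a nonnegative critical point of $J$ in $\mM^{\bar c}$. It is positive in $\Omega$ by the maximum principle. So assume that $|y|\to\infty$. It suffices to show that $\mu\le0$ eventually, for then $u$ itself solves \eqref{POm}.

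\textbf{Step 1}: By \eqref{mult}, we have in $\Omega$
\[-\Delta u+u+Vu=\Sigma,\qquad V=\frac{a-1}{1-\mu\lambda},\qquad\Sigma=\frac{1+\mu k}{1-\mu\lambda}\,f(u)\ge0.\]
The zero extension of a nonnegative solution is a subsolution, as one sees by testing with $\varphi\min\{nu,1\}$ for $\varphi\ge0$ and letting $n\to\infty$. Thus
\[\nu:=\Sigma+\Delta u-u=Vu+\nu_0\quad\text{in }\R^N,\]
where $\nu_0$ is a nonnegative measure on the compact set $\R^N\setminus\Omega$.

In particular $-\Delta u+u\le2f(u)$ in $\R^N$. Since $f$ is subcritical and $\|u\|\le C$, the standard estimates for subsolutions give $u\le C$ and $u(z)\le C\|u\|_{L^2(B_1(z))}$. By Lemma \ref{lem:comp}, $u(x)\to0$ as $|x-y|\to\infty$, uniformly along the sequence. Comparison then shows that $u\le C_\vartheta e^{-\vartheta|x-y|}$ for each $\vartheta<1$. As $q>2$, there is $\kappa>0$ such that
\begin{equation}\label{Sig}
\Sigma(x)\le Ce^{-(1+2\kappa)|x-y|},\qquad\int_{B_{R_1}(y)}\Sigma\ge c.
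\end{equation}
The second bound comes from \eqref{half}.

Let $\theta=y/|y|$ and $\Gamma=G*\Sigma\in H^2(\R^N)\cap C^1(\R^N)$. Since $(\Gamma,\partial_\theta\Gamma)=0$, Lemma \ref{lem:bary} gives
\begin{equation}\label{force}
\int\partial_\theta\Gamma\,d\nu=(\Gamma-u,\partial_\theta\Gamma)=\int\Sigma\,\partial_\theta u=-\frac{\mu}{1-\mu\lambda}\,\frac{|y|}{\jb y}.
\end{equation}
We must show that the left-hand side is nonnegative.

\textbf{Step 2}: Fix $\delta>0$ with $\alpha(1-\delta)>2+2\delta$. We claim that, for large $|y|$,
\begin{equation}\label{dG}
\partial_\theta\Gamma(z)\ge c\,|y|^{-\frac{N-1}2}e^{-|y-z|}\qquad\text{if }|z|\le(1-\delta)|y|.
\end{equation}
Indeed,
\[\partial_\theta\Gamma(z)=\int|G'(|x-z|)|\,\frac{(x-z)\cdot\theta}{|x-z|}\,\Sigma(x)\,dx.\]
By \eqref{Sig}, the ball $B_{R_1}(y)$ contributes at least $c|y|^{-(N-1)/2}e^{-|y-z|}$. Where the integrand is negative we have $|x-y|\ge\delta|y|$, and so
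\[\Sigma(x)\le Ce^{-\kappa\delta|y|}\,e^{-|y-z|}\,e^{|x-z|}\,e^{-\kappa|x-y|}.\]
Since $|G'|e^{|\cdot|}\in L^1+L^\infty$, the negative part is $O(e^{-\kappa\delta|y|}e^{-|y-z|})$. This proves \eqref{dG}.

\textbf{Step 3}: If $a=1$ a.e.\ in $\Omega$, then $\nu=\nu_0$, and \eqref{dG} finishes the proof. Otherwise choose a compact set $A\subset\Omega$ with $\int_A(a-1)>0$. Choose also $R_2$ such that $x\in\Omega$ and $1+V(x)\le m^2$ for $|x|\ge R_2$, where $m=1+\delta/2$.

By \eqref{half} and Harnack's inequality, $u\ge c$ on $B_1(y)$. In the half-space $\{x\cdot\theta>R_2\}$ with this ball removed, we compare $u$ with a multiple of $G_m(\cdot-y)-G_m(\cdot-y^*)$, where $y^*$ is the reflection of $y$. This gives $u((R_2+1)\theta)\ge ce^{-(1+\delta)|y|}$. Since $\Omega$ is connected, Harnack's inequality gives the same bound on $A$.

Finally, $\partial_\theta\Gamma$ and $\int u$ are bounded, and $V\le Ce^{-\alpha(1-\delta)|y|}$ outside the region in \eqref{dG}. Hence
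\[\int\partial_\theta\Gamma\,d\nu\ge ce^{-(2+2\delta)|y|}-Ce^{-\alpha(1-\delta)|y|}\ge0\]
for large $|y|$. By \eqref{force}, $\mu\le0$. \qed

\appendix
\section{A degenerate ground state}

Here we prove Proposition \ref{prop:deg}. Abrupt growth of the nonlinearity was used in \cite{CGH} to produce several ground states, and it is noted in \cite{BGW} that degenerate ones should appear when one interpolates between uniqueness and multiplicity. We need the degenerate solution to be the only one. To arrange this, we add a thin absorption layer near $u=0$, whose strength serves as a second parameter.

For $L>1$, $n\in\mathbb N$ and $t\in[0,1]$ let
\[\omega_t(u)=1+t(L-1)\frac{u^{2n}}{1+u^{2n}}.\]
Let $U_{t,\gamma}$ be the radial solution of
\begin{equation}\label{LE}
-\Delta U=\omega_t(U)\,U_+^{p-1},\qquad U(0)=\gamma>0.
\end{equation}
It is strictly decreasing. It has a zero, since $-\Delta U\ge U^{p-1}$ has no positive entire solution for $p-1<\frac N{N-2}$. For $0\le\eps\le\gamma/2$, let $R_\eps(t,\gamma)$ be the radius at which $U_{t,\gamma}=\eps$, and put $S_\eps(t,\gamma)=-U_{t,\gamma}'(R_\eps)$. These functions are $C^1$ in $(\eps,t,\gamma)$, and analytic in $\gamma$ if $\eps>0$.

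\begin{lem}\label{lem:slope}
\begin{itemize}
\item[(i)] We have $S_0(0,\gamma)=S_0(0,1)\gamma^{p/2}$. Given $L$ and $n$, there are $c>0$ and $A>1$ such that $S_\eps\ge c\gamma^{p/2}$ and $R_\eps\ge c\gamma^{1-p/2}$, and $\partial_\gamma S_0>0$ for $\gamma\notin(1/A,A)$.
\item[(ii)] One can choose $L$ and $n$ so that $\partial_\gamma S_0(1,\gamma)<0$ for some $\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The function $\gamma^{-1}U_{t,\gamma}(\gamma^{1-p/2}r)$ has height $1$ and solves the equation with nonlinearity $\omega_t(\gamma v)v_+^{p-1}$. As $\gamma\to0$ or $\gamma\to\infty$, this nonlinearity converges in $C^1$ on $\{v\le1\}$ to a positive multiple of $v_+^{p-1}$, and its derivative with respect to $\log\gamma$ tends uniformly to zero. Hence $\gamma^{-p/2}S_0$ has positive limits and $\gamma\partial_\gamma(\gamma^{-p/2}S_0)\to0$, uniformly in $t$. The lower bounds follow from the compactness of the rescaled family.

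(ii) Let $\Theta(r)=\int_r^1\rho^{1-N}d\rho$, and put $m=1/(2\Theta(\varrho))$ for small $\varrho>0$. Let $u$ be the radial solution of $-\Delta u=u_+^{p-1}$ for $r\ge\varrho$ with $u(\varrho)=1$ and $u'(\varrho)=-m\varrho^{1-N}$. Then $u\le1$ and
\[u(r)=\frac12+m\Theta(r)-\int_\varrho^r\rho^{1-N}\int_\varrho^\rho\tau^{N-1}u_+^{p-1}\,d\tau\,d\rho.\]
Since $N\ge2$, we have $m\to0$ as $\varrho\to0$, and so $u\to U_{0,1/2}$ in $C^1_{loc}(0,\infty)$.

Let $U=U_{0,1}$, and choose $\lambda\in(0,R_0(0,1))$ with $-\lambda U'(\lambda)/U(\lambda)=m\varrho^{2-N}$. Setting $u(r)=U(\lambda r/\varrho)/U(\lambda)$ for $r\le\varrho$ extends $u$ to a $C^1$ function. As $m\varrho^{2-N}$ is bounded, so is $\gamma_1=u(0)>1$. In $B_\varrho$ we have $-\Delta u=Lu^{p-1}$ for some constant $L$, and integration gives $m\le CL\varrho^N$. We can thus fix $\varrho$ so that $L>1$ and $|u'|<S_0(0,\frac34)$ at the zero of $u$.

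As $n\to\infty$, $\omega_1$ converges boundedly to the step function with values $1$ on $[0,1)$ and $L$ on $(1,\infty)$. Since $u$ crosses the level $1$ transversally, $U_{1,\gamma_1}\to u$ in $C^1_{loc}$. Also $U_{1,3/4}\to U_{0,3/4}$. Hence $S_0(1,\gamma_1)<S_0(1,\frac34)$ for large $n$.
\end{proof}

Fix such $L$ and $n$. Choose smooth even functions $\kappa$ and $\pi$ as follows. The function $\kappa$ is constant near $0$, nonincreasing on $[0,\infty)$, zero on $[1,\infty)$, and $\int_0^1v\kappa(v)\,dv=\frac12$. The function $\pi$ equals $v^2$ near $0$ and $v^{p-2}$ on $[1,\infty)$, and $\pi'>0$ on $(0,\infty)$. For $\eps,\sigma>0$ consider
\begin{equation}\label{layer}
-\Delta u=g(u):=u\,\big[\eps^{p-2}\pi(u/\eps)\,\omega_t(u)-\sigma^2\eps^{-2}\kappa(u/\eps)\big].
\end{equation}
For $u\ge\eps$ this is the equation in \eqref{LE}. A dilation turns \eqref{layer} into $-\Delta u+u=f_*(u)$ with
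\[f_*(u)=u+g(u)/|g'(0)|.\]
This function is smooth and odd, and $(f_*(u)/u)'>0$ for $u>0$. The quotient $uf_*'/f_*$ tends to $3$ at $0$ and to $p-1$ at infinity, and $f_*(u)/u^{p-1}$ has a positive limit at infinity. So $f_*$ satisfies (F), and it remains to choose $\eps$, $t$ and $\sigma$.

The primitive $\mathcal G$ of $g$ satisfies, for $0<v\le1$,
\begin{equation}\label{prim}
\sigma^2k(v)-C\eps^p\le-\frac{2\mathcal G(\eps v)}{v^2}\le\sigma^2k(v),\qquad k(v)=\frac2{v^2}\int_0^v\xi\kappa(\xi)\,d\xi,
\end{equation}
where $1=k(1)\le k(v)\le\kappa(0)$. By a \emph{tail} at $R>0$ we mean a radial solution of \eqref{layer} on $[R,\infty)$ with $u(R)=\eps$, $u'<0$, and $u,u'\to0$ at infinity.

\begin{lem}\label{lem:tail}
\begin{itemize}
\item[(i)] Every tail satisfies $-u'(R)\le\sigma+2(N-1)\eps/R$.
\item[(ii)] Let $\mathcal I\subset(0,\infty)$ be a compact interval. For small $\eps$ and all $\sigma,R\in\mathcal I$ and $t\in[0,1]$, there is exactly one tail at $R$. Its slope $\mathcal T=-u'(R)$ is analytic in $(\sigma,R)$, and $\mathcal T$ and its derivatives in $(\sigma,R)$ are continuous in $(t,\sigma,R)$. As $\eps\to0$, $\mathcal T-\sigma\to0$ in $C^1(\mathcal I^2)$, uniformly in $t$.
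\end{itemize}
\end{lem}

\begin{proof}
A tail satisfies the energy identity
\begin{equation}\label{energy}
u'(r)^2=-2\mathcal G(u(r))+2(N-1)\int_r^\infty\frac{u'(\rho)^2}\rho\,d\rho.
\end{equation}
Take $v=u/\eps$ as the independent variable and write $-u'=vz(v)$. Then \eqref{energy} becomes
\begin{equation}\label{fix}
\begin{gathered}
z(v)=\Big(-\frac{2\mathcal G(\eps v)}{v^2}+\frac{2(N-1)\eps}{v^2}\int_0^v\frac{\xi z(\xi)}{r_z(\xi)}\,d\xi\Big)^{1/2},\\
r_z(v)=R+\eps\int_v^1\frac{d\xi}{\xi z(\xi)}.
\end{gathered}
\end{equation}
By \eqref{prim}, the function $Y(v)=\sup_{\xi\le v}\xi z(\xi)$ satisfies $Y^2\le\sigma^2v^2k+2(N-1)\eps vY/R$. Thus $z\le\sigma\sqrt k+2(N-1)\eps/R$, which gives (i). Together with the lower bound in \eqref{prim}, it also shows that $z=\sigma\sqrt k+O(\eps)$ for $\sigma,R\in\mathcal I$. Conversely, a continuous solution of \eqref{fix} which lies between positive constants defines a tail.

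Let $(\sigma,R)$ vary in a small complex neighborhood of $\mathcal I^2$. Let $z$ vary in a small ball about $\sigma\sqrt k$ in the space of bounded continuous complex functions on $(0,1]$. Then $\operatorname{Re}r_z(v)\ge c\,(1+\eps|\log v|)$, and therefore
\[\Big|\frac1{r_z}-\frac1{r_{\tilde z}}\Big|\le\frac{C\eps|\log v|}{(1+\eps|\log v|)^2}\,\|z-\tilde z\|_\infty\le C\|z-\tilde z\|_\infty.\]
So the right-hand side of \eqref{fix} equals $\sigma\sqrt k+O(\eps)$ and has Lipschitz constant $O(\eps)$ in $z$. Its unique fixed point is holomorphic in $(\sigma,R)$, continuous in $t$, and real for real parameters. Since $\mathcal T=z(1)=\sigma+O(\eps)$, Cauchy's formula gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deg}]
Choose $0<\sigma_-<\sigma_+$ such that $\sigma_-<S_0<\sigma_+$ on $[0,1]\times[1/A,A]$. Let $\sigma\in[\sigma_-,\sigma_+]$, let $\eps$ be small, and let $u\in H^1(\R^N)$ be a positive radial solution of \eqref{layer} with $u(0)=\gamma$.

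Identity \eqref{energy} at $r=0$ gives $\mathcal G(\gamma)>0$. By \eqref{prim} we have $\gamma>\eps$, and then $L\gamma^p/p+C\eps^p>\sigma_-^2/2$. Moreover, Lemmas \ref{lem:slope}(i) and \ref{lem:tail}(i) give
\[c\gamma^{p/2}\le\sigma_++C\eps\gamma^{p/2-1}.\]
Hence $\gamma$ lies in a compact interval $\mathcal J\subset(0,\infty)$ which is independent of $\eps$, $t$ and $\sigma$. We may assume that $\mathcal J\supset[1/A,A]$.

Let $\mathcal I$ contain in its interior $[\sigma_-,\sigma_+]$ and all values of $R_0$ and $S_0$ on $[0,1]\times\mathcal J$. By Lemma \ref{lem:tail}(ii), for small $\eps$ and $(t,\gamma)\in[0,1]\times\mathcal J$ the matching condition
\[\mathcal T(\sigma,R_\eps(t,\gamma))=S_\eps(t,\gamma)\]
has exactly one solution $\sigma=\sigma_\eps(t,\gamma)$ in $\mathcal I$. This function is analytic in $\gamma$, and $\partial_\gamma\sigma_\eps$ is continuous. As $\eps\to0$, $\sigma_\eps(t,\cdot)\to S_0(t,\cdot)$ in $C^1(\mathcal J)$, uniformly in $t$. For $\sigma\in[\sigma_-,\sigma_+]$, the positive radial solutions of \eqref{layer} correspond exactly to the $\gamma\in\mathcal J$ with $\sigma_\eps(t,\gamma)=\sigma$.

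Fix a small $\eps$. By Lemma \ref{lem:slope}, $\min_{\mathcal J}\partial_\gamma\sigma_\eps(t,\cdot)$ is positive for $t=0$ and negative for $t=1$. Choose $t$ for which it is zero. The minimum is attained at some $\gamma_*\in[1/A,A]$, and $\sigma_*=\sigma_\eps(t,\gamma_*)$ lies in $(\sigma_-,\sigma_+)$. The function $\sigma_\eps(t,\cdot)$ is nondecreasing, analytic and nonconstant, so it is strictly increasing. For $\sigma=\sigma_*$ there is therefore exactly one positive radial solution.

If this solution were nondegenerate, the implicit function theorem would continue it to a $C^1$ curve of radial solutions $u_\sigma\in H^1(\R^N)\cap C_0(\R^N)$, which are positive by the maximum principle. Then $\sigma_\eps(t,u_\sigma(0))=\sigma$ near $\sigma_*$. Differentiating at $\sigma_*$ contradicts $\partial_\gamma\sigma_\eps(t,\gamma_*)=0$.
\end{proof}

\end{document}
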